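\documentclass{article}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jp}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hid}{\mathfrak{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\sc Proof:}]}{\hspace*{\fill}\rule{2mm}{2mm}\end{trivlist}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Global Weak Solutions and Weak-Strong Uniqueness\\ for a two-phase Stokes-Osmosis problem}
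\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a semipermeable membrane that moves in a viscous liquid under surface tension and osmotic pressure. From the variational structure of the problem we construct global weak solutions for all initial states of finite energy, in every dimension and without any convergence assumption. We prove a stability estimate which shows that every weak solution coincides with a smooth solution with the same data, as long as the latter exists. The viscosities and the diffusivities of the two phases may differ.
\end{abstract}

\noindent{\bfseries\sffamily MSC:} 35R37, 35D30, 35A02, 53E10, 76D07

\section{Introduction}

The subject of this paper is the large-data theory of a moving boundary problem for osmosis in a viscous liquid.

The liquid fills a smooth bounded domain $C\subset\R^N$, $N\ge2$. A closed membrane $\Gamma(t)\subset C$ divides it into an inner phase $\Omega_+(t)$ and an outer phase $\Omega_-(t)$. The liquid has velocity $u$ and carries a solute of concentration $c\ge0$. The membrane lets the liquid pass and holds the solute back. Lippoth and Prokert \cite{LP} derived the model
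\begin{equation}\label{sos}
\left.\begin{array}{rcll}
-\nu_\pm\Delta u_\pm+\nabla p_\pm=0,\quad \dv u_\pm&=&0&\text{in }\Omega_\pm(t),\\
\jp{\tau(u,p)}n=Hn,\quad \jp{u}&=&0&\text{on }\Gamma(t),\\
u_-&=&0&\text{on }\partial C,\\[1ex]
\partial_tc_\pm+u_\pm\cdot\nabla c_\pm-\kappa_\pm\Delta c_\pm&=&0&\text{in }\Omega_\pm(t),\\
\kappa_\pm\partial_nc_\pm+c_\pm V&=&0&\text{on }\Gamma(t),\\
\partial_nc_-&=&0&\text{on }\partial C,\\[1ex]
V:=V_n-u\cdot n&=&H+\jp{c}&\text{on }\Gamma(t),
\end{array}\right\}
\end{equation}
with initial conditions $\Omega_+(0)=\Omega^0$, $c(0)=c^0$. Subscripts denote restrictions to the phases, and $\jp{c}=c_+-c_-$. The unit normal $n$ points out of $\Omega_+$, $V_n$ is the normal velocity, and $H=-\dv_\Gamma n$ is negative on spheres. Further, $p$ is the sum of $c$ and the hydrodynamic pressure, and
\[
\tau(u,p)=\nu\eps(u)-p\,\mathrm{Id},\qquad \eps(u)=\nabla u+\nabla u^T .
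\]
The constants $\nu_\pm,\kappa_\pm$ are positive. We write $\chi_\pm$ for the indicator functions of the phases, $\chi=\chi_+$, $\nu=\nu_+\chi_++\nu_-\chi_-$, and likewise for $\kappa$.

Earlier results on this model are perturbative. Short-time classical solutions of its one-phase version were found in \cite{LPP}, and \cite{LP} shows that solutions starting near an equilibrium converge exponentially. For a liquid at rest the corresponding results are in \cite{LP1,LP2}. In that case Zaal \cite{Z} constructed radially symmetric solutions as a gradient flow, and R\"atz \cite{R} studied diffuse approximations formally and numerically. The authors of \cite{LPP} single out as a challenge the use of the variational structure to obtain existence under weak smoothness assumptions. We are not aware of such a result without symmetry, even for a liquid at rest.

More is known when there is no solute. Varifold solutions and weak-strong uniqueness are available for two-phase viscous flow \cite{A,FH} and for mean curvature flow \cite{HL,FHLS}. For the coupling of the two, see the planar result \cite{LT} and the work of Poiatti discussed there. The closest problem with a density in the bulk seems to be the Verigin problem with phase transition, where mass crosses the interface. Relaxed distributional solutions for it were constructed in \cite{KLM}.

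We prove that (\ref{sos}) has a global weak solution for every initial state of finite energy (Theorem \ref{exist}). The membrane is described by a varifold, whose area may exceed the perimeter of $\Omega_+(t)$. The time integral of this excess can be made as small as we wish. We also prove that smooth solutions are unique and stable among all weak solutions (Theorem \ref{unique}). Finally, the spherical equilibria are stable in the energy space, although they are not attractive there (Corollary \ref{stable}).

There are three obstacles. First, the dissipation controls $H+\jp{c}$ and not $H$. It gives no curvature bound, and no Sobolev or trace inequality in the phases. The energy bounds $c$ only in $L\log L$, which for $N\ge3$ does not make $cu$ integrable. We therefore renormalize the solute equation and truncate the relative entropy, following Fischer's work on reaction-diffusion systems \cite{F1,F2}; see \cite{HT} for fixed interfaces. On a moving membrane renormalization creates a surface term, so we let the varifold record the concentrations on its two sides.

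Second, the approximations must keep the solute from crossing an unknown membrane. We move the membrane by diffeomorphisms, as Brakke \cite{B} did for mean curvature flow. Their velocity is selected by the variational principle of the model, restricted to a bounded set of smooth fields.

Third, if $\nu_+\ne\nu_-$, the velocity gradients of two solutions jump in different places. As in \cite{FH} we compensate for this by a corrector. The permeability of the membrane allows test fields that are not Lipschitz, and this leads to a short construction and a linear estimate. The geometric part of our relative energy is taken from \cite{FH,FHLS,HL}. The device of restarting a solution to reduce its energy defect is used for the Euler system in \cite{FJL}.

Section \ref{model} recalls the variational structure, and Section \ref{equil} shows that the equilibria minimize the energy. Section \ref{weak} defines weak solutions and states the main results, which are proved in Sections \ref{approx} and \ref{relative}. The appendix contains the geometric estimates, the corrector, and the standard results (T1)--(T5) that we quote.

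\section{Modelling}\label{model}

Integrals without a domain or measure are Lebesgue integrals over $C$, and $\|\cdot\|_2$ is the $L^2$ norm. A \emph{state} is a pair consisting of a measurable set $\Omega_+\subset C$ and a measurable function $c\ge0$ on $C$ with finite energy
\[
\cE(\Omega_+,c)=P(\Omega_+)+\int f(c),\qquad f(r)=r\ln r-r+1\ge0 .
\]
Here $P$ is the perimeter in $\R^N$, and $\Omega_-=C\setminus\Omega_+$. The solute masses are $M_\pm=\int\chi_\pm c$. We put
\[
a(u,\phi)=\int\nu\,\eps(u):\nabla\phi,\qquad \dv_nB=\dv B-n\cdot(\nabla B)n .
\]
The form $a$ is symmetric, and $a(u,u)\ge\min\nu_\pm\,\|\nabla u\|_2^2$ for solenoidal $u\in H_0^1(C,\R^N)$. The dissipation rate is
\[
D=\int\kappa\frac{|\nabla c|^2}{c}+\int_\Gamma V^2+a(u,u).
\]

In \cite{LP} the evolution minimizes $D/2$ plus the rate of change of $\cE$. Minimization in the solute flux gives Fick's law. It then remains to minimize, over membrane velocities $w$ and solenoidal $u$,
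\begin{equation}\label{ray}
\cR(w,u)=\frac12\int_\Gamma V^2+\frac12a(u,u)+\int_\Gamma\dv_nw-\int_\Gamma\jp{c}V,\qquad V=(w-u)\cdot n .
\end{equation}
For $B,\phi\in C_c^\infty(C,\R^N)$ with $\dv\phi=0$, the divergence theorem gives
\begin{equation}\label{var}
\begin{aligned}
\cR'(w,u)[B,0]&=\int_\Gamma(VB\cdot n+\dv_nB)-\int(c\dv B+\nabla c\cdot B),\\
\cR'(w,u)[\phi,\phi]&=a(u,\phi)+\int_\Gamma\dv_n\phi .
\end{aligned}
\end{equation}
These expressions vanish for all $B,\phi$ exactly when $V=H+\jp{c}$ and the Stokes equations hold.

The following identities do not require $(w,u)$ to be a minimizer.

\begin{lemma}\label{ident}
Let a smooth membrane move with a smooth velocity field $w$. Let $u$ be solenoidal and zero on $\partial C$, and let $c>0$ be a smooth solution of $(\ref{sos})_{4}$--$(\ref{sos})_6$ with $V=(w-u)\cdot n$. Then, for smooth $\beta$ and $C^1$ functions $\psi$,
\begin{align}
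\frac{d}{dt}\int\chi_\pm\beta(c)\psi={}&\int\chi_\pm\Big(\beta(c)(\partial_t\psi+u\cdot\nabla\psi)-\kappa_\pm\nabla c\cdot\nabla(\beta'(c)\psi)\Big)\nonumber\\
&\pm\int_\Gamma\psi\big(\beta(c_\pm)-c_\pm\beta'(c_\pm)\big)V,\label{ren0}\\
\frac{d}{dt}\cE+D={}&\cR'(w,u)[w,u].\label{en0}
\end{align}
\end{lemma}
\begin{proof}
The transport theorem and an integration by parts give (\ref{ren0}). Take $\beta=f$ and $\psi=1$, and note that $f(r)-rf'(r)=1-r$. Adding the two phases and $\frac{d}{dt}P=\int_\Gamma\dv_nw$ gives (\ref{en0}).
\end{proof}

\section{Equilibria}\label{equil}

By \cite{LP}, the equilibria with connected membrane are the balls of radius $R$ with $u=0$, constant $c_\pm$, and $\jp{c}=(N-1)/R$. Fix masses $M_\pm>0$. Let $R(v)$ and $P_0(v)$ be the radius and perimeter of a ball of volume $v$. For $0<v<|C|$ put
\[
\Phi(v)=P_0(v)+vf\Big(\frac{M_+}{v}\Big)+(|C|-v)f\Big(\frac{M_-}{|C|-v}\Big).
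\]
Then
\[
v\Phi'(v)=\frac{(N-1)v}{R(v)}-M_++\frac{M_-v}{|C|-v}
\]
increases from $-M_+$ to $\infty$, with derivative at least $M_-/|C|$. Hence $\Phi'$ has a unique zero $v_*$, and
\[
\Phi(v)-\Phi(v_*)\ge\frac{M_-}{2|C|^2}(v-v_*)^2 .
\]
Every spherical equilibrium with these masses has volume $v_*$, energy $\Phi(v_*)$, and concentrations $c_+^*=M_+/v_*$ and $c_-^*=M_-/(|C|-v_*)$. It minimizes the energy among all states with the same masses, in the following quantitative sense.

\begin{lemma}\label{min}
There is $K=K(C,M_\pm)$ such that for every state with masses $M_\pm$ there is a ball $\mathbb B\subset\R^N$ of volume $v_*$ with
\[
|\Omega_+\triangle\mathbb B|^2+\sum_\pm\|c-c_\pm^*\|_{L^1(\Omega_\pm)}^2\le K\big(\cE(\Omega_+,c)-\Phi(v_*)\big).
\]
\end{lemma}
\begin{proof}
Let $v=|\Omega_+|$ and $\bar c_\pm=M_\pm/|\Omega_\pm|$. Then
\[
\cE-\Phi(v_*)=\big(P(\Omega_+)-P_0(v)\big)+\sum_\pm\int\chi_\pm c\ln\frac{c}{\bar c_\pm}+\big(\Phi(v)-\Phi(v_*)\big).
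\]
By the quantitative isoperimetric inequality \cite{FMP}, some ball $\mathbb B'$ of volume $v$ satisfies $|\Omega_+\triangle\mathbb B'|^2\le K_Nv^{1+1/N}(P(\Omega_+)-P_0(v))$. By Pinsker's inequality, each entropy term is at least $\|c-\bar c_\pm\|^2_{L^1(\Omega_\pm)}/(2M_\pm)$. The last term controls $(v-v_*)^2$. It therefore controls the errors made in passing to a concentric ball of volume $v_*$ and from $\bar c_\pm$ to $c^*_\pm$.
\end{proof}

\section{Weak formulation}\label{weak}

Let $Z=\bar C\times\mathbb S^{N-1}\times[0,\infty]^2$, with points $(x,n,r_+,r_-)$. The \emph{natural measure} of a smooth state is the image on $Z$ of the surface measure of $\Gamma$ under $x\mapsto(x,n(x),c_+(x),c_-(x))$.

Let $\cB$ be the set of all $\beta\in C^\infty([0,\infty))$ that are constant for large $r$. For these, $\beta$, $r\beta'$ and $r\beta''$ are continuous on $[0,\infty]$. If $\sqrt c$ belongs to $GSBV(C)$ (see \cite{AFP}), we write $\nabla\sqrt c$ for its approximate gradient and set
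\[
\nabla c=2\sqrt c\,\nabla\sqrt c,\qquad |\nabla c|^2/c=4|\nabla\sqrt c|^2,\qquad\nabla\beta(c)=\beta'(c)\nabla c .
\]

\begin{definition}\label{def}
A global weak solution with initial state $(\Omega^0,c^0)$ consists of
\begin{itemize}
\item a measurable family of states $(\Omega_+(t),c(t))$ with $\sqrt{c(t)}\in GSBV(C)$ for a.e.\ $t>0$;
\item a solenoidal field $u\in L^2(0,\infty;H_0^1(C,\R^N))$;
\item a measurable family of nonnegative measures $\omega_t$ on $Z$, and a function $V\in L^2(d\omega_t\,dt)$;
\item finite measures $m_\pm$ on $[0,\infty)\times\bar C\times[0,\infty]$ such that $m_\pm$ dominates the image of $\kappa_\pm\chi_\pm|\nabla c|^2c^{-1}dx\,dt$ under $(t,x)\mapsto(t,x,c(t,x))$.
\end{itemize}
For a.e.\ $t>0$ these have to satisfy the following conditions.
\begin{itemize}
\item[\rm(i)] For $\beta\in\cB$ and $B\in C^1(\bar C,\R^N)$, with $B$ tangential to $\partial C$ in the case of the lower sign,
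\begin{equation}\label{gauss}
\int\chi_\pm\big(\beta(c)\dv B+\nabla\beta(c)\cdot B\big)=\pm\int\beta(r_\pm)B\cdot n\,d\omega_t .
\end{equation}
\item[\rm(ii)] For $\beta\in\cB$ and $\psi\in C^1([0,t]\times\bar C)$, with the initial state inserted at time $0$,
\begin{align}
\int\chi_\pm\beta(c)\psi\,\Big|_0^t={}&\int_0^t\!\!\int\chi_\pm\big(\beta(c)(\partial_t\psi+u\cdot\nabla\psi)-\kappa_\pm\nabla\beta(c)\cdot\nabla\psi\big)\,ds\nonumber\\
&-\int_{\{s\le t\}}\psi\,r\beta''(r)\,dm_\pm\nonumber\\
&\pm\int_0^t\!\!\int\psi\big(\beta(r_\pm)-r_\pm\beta'(r_\pm)\big)V\,d\omega_s\,ds .\label{ren}
\end{align}
\item[\rm(iii)] For $B,\phi\in C_c^\infty(C,\R^N)$ with $\dv\phi=0$,
\begin{align}
\int(VB\cdot n+\dv_nB)\,d\omega_t&=\int(c\dv B+\nabla c\cdot B),\label{force}\\
a(u,\phi)&=-\int\dv_n\phi\,d\omega_t .\label{stokes}
\end{align}
\item[\rm(iv)] The masses $M_\pm$ have their initial values, and with $m=m_++m_-$,
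\begin{equation}\label{energy}
\omega_t(Z)+\int f(c(t))+\int_0^t\Big(\int V^2d\omega_s+a(u,u)\Big)ds+m(\{s\le t\})\le\cE(\Omega^0,c^0).
\end{equation}
\end{itemize}
\end{definition}

For $\beta=1$, (\ref{ren}) is the equation of motion of $\Omega_+$, and (\ref{gauss}) shows that the \emph{hidden area}
\[
\hid(t)=\omega_t(Z)-P(\Omega_+(t))
\]
is nonnegative. It accounts, for example, for sheets of membrane that have collapsed onto each other. Its vanishing is what the energy convergence hypothesis of \cite{LS} provides.

Smooth solutions satisfy (i)--(iv) with their natural measures, by Section \ref{model}. Conversely, suppose that $\hid=0$ and that $\Gamma\subset C$, $c_\pm$ and $u_\pm$ are smooth. Testing (\ref{gauss}) with an extension of the normal shows that $\omega_t$ is carried by the unit normals of $\Gamma(t)$, and varying $B$ and $\beta$ identifies it as the natural measure. Condition (iii) then gives $V=H+\jp{c}$ and the Stokes equations. The rest of (\ref{sos}) follows from (\ref{ren}) with $\beta=1$ and with $\beta(r)\to r$, keeping $r\beta''$ bounded.

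\begin{theorem}\label{exist}
For every state $(\Omega^0,c^0)$ and every $\delta>0$ there is a global weak solution with
\[
\int_0^\infty\hid(t)\,dt\le\delta .
\]
If $N=2$, it can be chosen such that, in addition, $cu\in L^1((0,t)\times C)$ and
\begin{equation}\label{lin}
\int\chi_\pm c\,\psi\,\Big|_0^t=\int_0^t\!\!\int\chi_\pm\big(c\,\partial_t\psi+(cu-\kappa_\pm\nabla c)\cdot\nabla\psi\big)\,ds
\end{equation}
for a.e.\ $t$ and all $\psi\in C^1([0,t]\times\bar C)$.
\end{theorem}

We call a solution $(\tilde\Omega_+,\tilde c,\tilde u,\tilde p)$ of (\ref{sos}) \emph{smooth on $[0,T]$} if $\tilde\Gamma(t)$ is a smooth family of compact hypersurfaces in $C$, not necessarily connected, and $\tilde c_\pm>0$, $\tilde u_\pm$, $\tilde p_\pm$ are smooth on the closures of their space-time phases. We extend these functions smoothly to $[0,T]\times\bar C$, keeping $\tilde c_\pm>0$. The symbol $\tilde u$ always denotes the Lipschitz velocity field of the solution itself.

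Let $\sigma$ be the signed distance to $\tilde\Gamma(t)$, negative in $\tilde\Omega_+(t)$. Fix $\rho>0$ such that the tube $\{|\sigma|\le2\rho\}$ lies in $C$ and $\sigma$ is smooth there. Choose $\eta\in C_c^\infty(-\rho,\rho)$ with $\eta(0)=1$ and $0\le\eta(s)\le1-s^2/\rho^2$. Choose a smooth odd nondecreasing $\theta$ with $\theta(s)=s$ near $0$ and $\theta'=0$ for $|s|\ge\rho$. Set
\[
\xi=\eta(\sigma)\nabla\sigma,\qquad\vartheta=\theta(\sigma),\qquad e=\chi-\tilde\chi,
\]
so that $e\vartheta=|e||\vartheta|$. The \emph{relative energy} of a weak solution is
\[
\cF=\cG+\sum_\pm\int\chi_\pm\Big(c\ln\frac{c}{\tilde c_\pm}-c+\tilde c_\pm\Big),\qquad
\cG=\int(1-\xi\cdot n)\,d\omega_t+\int e\vartheta .
\]
At $t=0$ the first integral in $\cG$ is read as $P(\Omega^0)-\int_{\Omega^0}\dv\xi$.

\begin{theorem}\label{unique}
For every smooth solution on $[0,T]$ there is a constant $K$ such that all weak solutions, with arbitrary initial states, satisfy
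\[
\operatorname*{ess\,sup}_{0<t<T}\cF(t)+\int_0^T\|u-\tilde u\|_2^2\,dt\le K\cF(0).
\]
If the initial states agree, then $\Omega_+=\tilde\Omega_+$, $c=\tilde c$, $u=\tilde u$ and $\hid=0$ for a.e.\ $t\in(0,T)$.
\end{theorem}

By (iv) we have $\hid(t)+\cE(\Omega_+(t),c(t))\le\cE(\Omega^0,c^0)$. Lemma \ref{min} therefore gives stability for all times.

\begin{corollary}\label{stable}
Every weak solution with masses $M_\pm>0$ satisfies, for a.e.\ $t>0$ and some ball $\mathbb B(t)$ of volume $v_*$,
\[
\hid(t)+|\Omega_+(t)\triangle\mathbb B(t)|^2+\sum_\pm\|c(t)-c_\pm^*\|^2_{L^1(\Omega_\pm(t))}\le K(C,M_\pm)\big(\cE(\Omega^0,c^0)-\Phi(v_*)\big).
\]
\end{corollary}

The attractivity proved in \cite{LP} does not extend to the energy space. Add to a spherical equilibrium a disjoint ball of small radius $\epsilon$ with concentration $c_-^*+(N-1)/\epsilon$. This changes the masses and the energy by $O(\epsilon^{N-1}|\ln\epsilon|)$. The result is a smooth stationary solution, and by Theorem \ref{unique} no weak solution leaves it.

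\section{Approximation and proof of existence}\label{approx}

\subsection{Restricted variational problems}

In this subsection $\Omega^0$ is smooth with closure in $C$, and $c^0\in C^\infty(\bar C)$ is positive. Let
\[
\cK_L=\big\{(w,u)\in C_c^\infty(C,\R^N)^2:\ \dv u=0,\ \|w\|_{C^2}\le L,\ \|u\|_{C^2}\le L\big\}.
\]
A piecewise constant map $y=(w,u):[0,T]\to\cK_L$ generates a motion as follows. Let $X_t$ be the flow of $w$, and put $\Omega_+(t)=X_t(\Omega^0)$ and $V=(w-u)\cdot n$. Let $c$ solve the linear problem $(\ref{sos})_4$--$(\ref{sos})_6$ with initial value $c^0$. By (T1), applied after pulling back by $X_t$, Lemma \ref{ident} holds between the jump times of $y$, and $c\circ X_t$ is continuous across them.

Let $\cR_t$ be the functional (\ref{ray}) of the state at time $t$, and put
\[
\lambda(t)=\sup_{y'\in\cK_1}\big|\cR_t'(y(t))[y']\big| .
\]

\begin{lemma}\label{scheme}
For all $L,T,\epsilon>0$ there is a piecewise constant $y:[0,T]\to\cK_L$ such that
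\[
\cE(t)+\int_0^t(D+L\lambda)\,ds\le\cE(0)+\epsilon\qquad\text{for }0\le t\le T .
\]
\end{lemma}
\begin{proof}
Constants $K$ depend on $L$, $T$ and the data, but not on $y$ or on the time step $h\le1$. We take $T/h$ to be an integer and put $t_k=kh$.

\emph{Step 1: estimates for arbitrary $y$.} The matrices $\nabla X_t$ and their inverses are bounded and Lipschitz in $t$, with constant $K$. On each initial phase, $\hat c=c\circ X_t$ satisfies
\begin{equation}\label{pull}
\frac{d}{dt}\int J\hat c\,\varphi=-\int(A\nabla\hat c-\hat c\,b)\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1,
\end{equation}
where
\[
J=\det\nabla X,\qquad A=\kappa_\pm J(\nabla X)^{-1}(\nabla X)^{-T},\qquad b=J(\nabla X)^{-1}(u-w)\circ X .
\]
Testing with $\hat c$ and using Gronwall's inequality bounds $\hat c$ by $K$ in $L^\infty(0,T;L^2)$ and in $L^2(0,T;H^1)$.

Set $\hat c(s)=c^0$ for $s<0$. For $t-2h\le s\le t$, integrate (\ref{pull}) from $\max(s,0)$ to $t$ with the fixed test function $\varphi=\hat c(t)-\hat c(s)$. Since $J$ is Lipschitz in time, this gives $\|\varphi\|_2^2\le K\sqrt h\,\|\varphi\|_{H^1}$. The trace inequality on $\Gamma^0=\partial\Omega^0$ yields
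\[
\|\varphi\|^2_{L^2(\Gamma^0)}\le K\|\varphi\|_2\|\varphi\|_{H^1}\le Kh^{1/4}\|\varphi\|_{H^1}^{3/2}.
\]
With $\gamma_k=h^{-1}\int_{t_k-h}^{t_k}\jp{\hat c(s)}\,ds$ we obtain, by averaging in $s$ and integrating in $t$,
\begin{equation}\label{delay}
\sum_k\int_{t_k}^{t_{k+1}}\big\|\jp{\hat c(t)}-\gamma_k\big\|^2_{L^2(\Gamma^0)}\,dt\le Kh^{1/4}.
\end{equation}

\emph{Step 2: choice of $y$.} Suppose the motion is known up to $t_k$. Let $\cR_{(k)}$ be the functional (\ref{ray}) for $\Omega_+(t_k)$, with $\jp{c}$ replaced by $\gamma_k\circ X_{t_k}^{-1}$. It is quadratic and bounded on the convex set $\cK_L$, and its quadratic part is bounded on $\cK_{2L}$.

Let $y_k\in\cK_L$ minimize it up to an error $\alpha^2$, where $0<\alpha\le1$. Comparison with $y_k+\alpha(y'-y_k)$ gives $\cR_{(k)}'(y_k)[y_k-y']\le K\alpha$. For small $\alpha$ we thus have
\begin{equation}\label{vi}
\cR_{(k)}'(y_k)[y_k-y']\le h\qquad\text{for all }y'\in\cK_L .
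\end{equation}
Put $y=y_k$ on $(t_k,t_{k+1}]$.

\emph{Step 3: the energy.} Let $t_k<t<t_{k+1}$. Pull the surface integrals in $\cR_t'$ and $\cR_{(k)}'$ back to $\Gamma^0$. The fields in $\cK_L$ have Lipschitz gradients, and $|\Omega_+(t)\triangle\Omega_+(t_k)|\le Kh$. Hence (\ref{vi}) implies, for all $y'\in\cK_L$,
\[
\cR_t'(y_k)[y_k-y']\le\varrho(t):=K\Big(h+h\|\jp{\hat c(t)}\|_{L^1(\Gamma^0)}+\|\jp{\hat c(t)}-\gamma_k\|_{L^1(\Gamma^0)}\Big).
\]
Since $\cK_L=-\cK_L=L\cK_1$, taking the supremum over $y'$ gives
\[
\cR_t'(y_k)[y_k]+L\lambda(t)\le\varrho(t).
\]
By (\ref{delay}), $\int_0^T\varrho\,dt\to0$ as $h\to0$. The assertion follows from (\ref{en0}).
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{limit}
Every state is the initial state of a global weak solution, which for $N=2$ also satisfies {\rm(\ref{lin})}.
\end{lemma}
\begin{proof}
Approximate $(\Omega^0,c^0)$ in $L^1$ by data as above, with convergence of the energies. For the set, push it into the interior along an inward vector field and take superlevel sets of mollifications \cite[Theorem 3.42]{AFP}. For $c^0$, truncate, mollify and add a small constant.

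Apply Lemma \ref{scheme} to the $j$-th data with $L=T=j$ and $\epsilon=1/j$. Let $\omega^j_t$ be the natural measures of the resulting motions, and let $m_\pm^j$ be the images of $\kappa_\pm\chi^j_\pm|\nabla c^j|^2/c^j$. Then (\ref{gauss}), (\ref{ren}) and conservation of mass hold exactly, and (\ref{energy}) holds up to $o(1)$. Moreover $\int_0^j\lambda^j\,dt=O(1/j)$. By (\ref{var}), equations (\ref{force}) and (\ref{stokes}) therefore hold, for each test field, up to errors that tend to zero in $L^1(dt)$. In what follows $T$ is arbitrary, and we pass to subsequences without comment.

\emph{Strong convergence.} For $\beta\in\cB$, the total variation of $\chi_\pm^j\beta(c^j)$ in $C$ is at most a constant times $P(\Omega^j_+)+\|\nabla c^j\|_{L^1}$. So these functions are bounded in $L^1(0,T;W^{1/2,1}(C))$. By (\ref{ren}) and the energy bound, their time derivatives are bounded in $L^1(0,T;C^1(\bar C)^*)$. By (T2) they are precompact in $L^1((0,T)\times C)$.

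We use this for $\beta=1$ and for $\beta$ equal to the identity on larger and larger intervals. The entropy bound makes $c^j$ uniformly integrable. Hence $\chi^j\to\chi$ and $c^j\to c$ almost everywhere, in $L^1((0,T)\times C)$, and in $L^1(C)$ for a.e.\ $t$.

\emph{Gradients.} The fields $\nabla\sqrt{c^j}$ are bounded in $L^2((0,T)\times C)$. The jump set of $c^j(t)$ lies in $\Gamma^j(t)$, whose area is bounded. By Fatou's lemma and (T3), $\sqrt{c(t)}\in GSBV(C)$ for a.e.\ $t$, and $\nabla\sqrt c\in L^2((0,T)\times C)$. Fix $B\in L^2(C,\R^N)$ and put
\[
q_j(t)=\int\big(\nabla\sqrt{c^j(t)}-\nabla\sqrt{c(t)}\big)\cdot B .
\]
By (T3), for a.e.\ $t$ we have $q_j(t)\to0$ along every subsequence on which $\|\nabla\sqrt{c^j(t)}\|_2$ is bounded. This norm exceeds $k$ only on a set of times of measure $O(k^{-2})$. Thus $q_j\to0$ in measure, and $q_j$ is bounded in $L^2(0,T)$. It follows that $\nabla\sqrt{c^j}\rightharpoonup\nabla\sqrt c$ in $L^2$.

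Consequently $\chi_\pm^j\nabla c^j\rightharpoonup\chi_\pm\nabla c$ and $\chi^j_\pm\nabla\beta(c^j)\rightharpoonup\chi_\pm\nabla\beta(c)$ in $L^1$.

\emph{The remaining quantities.} We may assume that $u^j\rightharpoonup u$ in $L^2(0,T;H_0^1)$. Then $\sqrt{\nu^j}\eps(u^j)\rightharpoonup\sqrt\nu\,\eps(u)$ in $L^2$, and the same holds with $\nu$ in place of $\sqrt\nu$.

The measures $\omega^j_t\,dt$ converge weakly-$*$. The limit has the form $\omega_t\,dt$, since the masses $\omega_t^j(Z)$ are uniformly bounded. By (T4), $V^j\omega^j_t\,dt\to V\omega_t\,dt$, and the integrals of $V^2$ are lower semicontinuous.

Also $m_\pm^j\to m_\pm$ weakly-$*$. For continuous $\varphi\ge0$ with bounded support in time,
\[
\sqrt{\varphi(t,x,c^j)}\,\chi^j_\pm\nabla\sqrt{c^j}\rightharpoonup\sqrt{\varphi(t,x,c)}\,\chi_\pm\nabla\sqrt c\qquad\text{in }L^2 .
\]
This gives the required lower bound for $m_\pm$.

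We can now pass to the limit in (\ref{ren}) at every $t$ at which the states converge in $L^1(C)$ and $m(\{s=t\})=0$. In (\ref{gauss}), (\ref{force}), (\ref{stokes}) and (\ref{energy}) we first integrate against a nonnegative test function of $t$. In (\ref{energy}) we then use lower semicontinuity and Fatou's lemma. Countable dense families of test functions give one exceptional null set of times for all identities. Conservation of mass follows from the strong convergence.

\emph{The planar case.} For $N=2$, Trudinger's inequality states that $\int\exp(\alpha|v|^2/\|\nabla v\|_2^2)\le K$ for some $\alpha>0$ and all nonzero $v\in H_0^1(C,\R^2)$. Together with $rs\le f(r)+\exp(s)$ it gives $\int c^j|u^j|^2\le K\|\nabla u^j\|_2^2$. Hence $\sqrt{c^j}u^j\rightharpoonup\sqrt c\,u$ in $L^2$, and $\chi^j_\pm c^ju^j\rightharpoonup\chi_\pm cu$ in $L^1$. We obtain (\ref{lin}) as the limit of (\ref{ren0}) with $\beta(r)=r$.
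\end{proof}

We can now prove Theorem \ref{exist}. Call a time \emph{regular} for a weak solution if (i)--(iv) hold at that time, together with (\ref{lin}) if $N=2$. Almost all times are regular. A solution stopped at a regular time $s$ can be continued by any solution with initial state $(\Omega_+(s),c(s))$. The identities add up, and so do the inequalities (\ref{energy}), because $\hid(s)\ge0$.

Let $\cE_0=\cE(\Omega^0,c^0)$, $\delta'=\delta/(1+\cE_0)$ and $s_0=0$. Given a solution from Lemma \ref{limit} started at $s_i$, put
\[
A_i=\{t>s_i:\ \hid(t)>\delta'\exp(-t)\}.
\]
If $|A_i|=0$, we stop. Otherwise we choose a regular time $s_{i+1}\in A_i$ with $|A_i\cap(s_i,s_{i+1})|\le2^{-i-1}\delta'$ and restart there. By (\ref{energy}), the energy of the state at $s_{i+1}$ is smaller than that at $s_i$ by at least $\delta'\exp(-s_{i+1})$. So either the procedure stops or $s_i\to\infty$.

The resulting global solution satisfies $\hid(t)\le\delta'\exp(-t)$ outside a set of measure at most $\delta'$, and $\hid\le\cE_0$ on that set. Hence $\int_0^\infty\hid\,dt\le\delta$. \hfill\rule{2mm}{2mm}

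\section{Relative energy and proof of uniqueness}\label{relative}

From now on the constants $K$, and those implied by $\lesssim$, depend only on $C$, the coefficients, the smooth solution and the choices made for it. Put $d=\min(|\sigma|,1)$. This is comparable to $|\vartheta|$, and the choice of $\eta$ gives
\begin{equation}\label{coer}
\int\big(|n-\xi|^2+d^2\big)\,d\omega_t+\int|e|\,d\lesssim\cG .
\end{equation}
By density, (\ref{gauss}) extends to $B\in W^{1,2N}(C,\R^N)$ for the upper sign and to $B\in W_0^{1,2N}(C,\R^N)$ for the lower sign.

Define
\[
\psi_\pm=\ln\tilde c_\pm,\quad \Lambda=-\dv\xi+\tilde c_+-\tilde c_-+\vartheta,\quad B=-\partial_t\sigma\,\xi,\quad D_t=\partial_t+B\cdot\nabla .
\]
The equations (\ref{sos}) for the smooth solution imply that $\nabla\psi_-$ is tangential to $\partial C$ and that
\begin{align}
\Lambda=(B-\tilde u)\cdot\xi=-\kappa_\pm\nabla\psi_\pm\cdot\xi&\qquad\text{on }\tilde\Gamma,\label{bc}\\
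\partial_t\psi_\pm+\tilde u\cdot\nabla\psi_\pm-\kappa_\pm(\Delta\psi_\pm+|\nabla\psi_\pm|^2)=0&\qquad\text{in }\tilde\Omega_\pm .\label{psi}
\end{align}
In the tube we have $D_t\sigma=(1-\eta(\sigma))\partial_t\sigma$. This is $O(d^2)$, and its gradient is $O(d)$. Since $D_t\nabla\sigma+\nabla B^T\nabla\sigma=\nabla D_t\sigma$ and $|\nabla\sigma|=1$, it follows that
\begin{equation}\label{cal}
|D_t\xi+\nabla B^T\xi|+|D_t\vartheta|\lesssim d,\qquad|\xi\cdot D_t\xi|\lesssim d^2 .
\end{equation}

Next we truncate the entropy. Let $\Psi=\max|\psi_\pm|$. Choose $M\ge\max(1,2\max\tilde c_\pm)$ such that $f(r)\ge2(\Psi+1)r$ for $r\ge M$. Fix a concave nondecreasing $\beta\in\cB$ with
\[
\beta(r)=r\quad\text{for }r\le M,\qquad\Psi\,|r\beta''(r)|\le\tfrac14 .
\]
Such a function exists because $\int_M^\infty dr/r=\infty$. Put
\[
\cF_\beta=\cG+\sum_\pm\int\chi_\pm\big(f(c)-\beta(c)\psi_\pm+\tilde c_\pm-1\big).
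\]
The entropy densities in $\cF$ and $\cF_\beta$ agree for $c\le M$, and for $c\ge M$ both lie between $f(c)/2$ and $3f(c)/2$. So $\cF$ and $\cF_\beta$ are comparable. With
\[
g_\pm=\beta(c)-\tilde c_\pm\quad\text{on }C,\qquad\gamma_\pm=\beta(r_\pm)-\tilde c_\pm\quad\text{on }Z,
\]
we also have
\begin{equation}\label{ent}
\int\chi_\pm\big(g_\pm^2+|c\beta'(c)-\tilde c_\pm|^2\big)+\int_{\{c\ge M\}}c\lesssim\cF .
\end{equation}

Let $z$ be the corrector of Lemma \ref{corr}, and put
\[
U=\tilde u+z,\qquad v=u-U,\qquad j_\pm=2\nabla\sqrt c-\sqrt c\,\nabla\psi_\pm .
\]
The relative dissipation is
\[
\cD=\int(V-\Lambda)^2d\omega_t+\sum_\pm\kappa_\pm\int\chi_\pm|j_\pm|^2+a(v,v).
\]
It is integrable in time, and $\|v\|_{H^1}^2\lesssim\cD$.

\begin{lemma}\label{evol}
For a.e.\ $t\in(0,T)$,
\[
\cF_\beta(t)+\frac12\int_0^t\cD\,ds\le\cF_\beta(0)+\int_0^t(I+K\cF)\,ds,
\]
where
\begin{align*}
I={}&\int(\Lambda-V)\Lambda\,d\omega_t-a(u,U)-a(v,U)-\int\chi\big(\dv\partial_t\xi+u\cdot\nabla\dv\xi\big)\\
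&+\int e\,(\partial_t\vartheta+u\cdot\nabla\vartheta)+I_++I_-,\\
I_\pm={}&-\int\chi_\pm g_\pm(\partial_t\psi_\pm+u\cdot\nabla\psi_\pm)+\kappa_\pm\int\chi_\pm\big(\nabla\beta(c)-2\nabla c+c\nabla\psi_\pm\big)\cdot\nabla\psi_\pm\\
&\mp\int\psi_\pm\big(\beta(r_\pm)-r_\pm\beta'(r_\pm)\big)V\,d\omega_t .
\end{align*}
\end{lemma}
\begin{proof}
By (\ref{gauss}),
\[
\cF_\beta=\Big(\omega_t(Z)+\int f(c)\Big)+\int\chi\Lambda-\sum_\pm\int\chi_\pm\beta(c)\psi_\pm+\int(\tilde c_--1-\tilde\chi\vartheta).
\]
Apply (\ref{energy}) to the first term. Apply (\ref{ren}) to the second with the constant renormalization $1$, and to the third with $\beta$. Since $\vartheta=0$ on $\tilde\Gamma$, the last term has derivative $\int(\partial_t\tilde c_--\tilde\chi\partial_t\vartheta)$. Note also that $\int u\cdot\nabla\tilde c_-=\int\tilde\chi u\cdot\nabla\vartheta=0$.

Let $m^*\ge0$ be the excess of $m$ over the two image measures in Definition \ref{def}. Let $D$ be the dissipation rate of Section \ref{model}, with $\int V^2d\omega_t$ as its surface term. Expanding the squares gives
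\begin{align*}
\cD-D={}&\int(\Lambda^2-2V\Lambda)\,d\omega_t-a(u,U)-a(v,U)\\
&+\sum_\pm\kappa_\pm\int\chi_\pm(c\nabla\psi_\pm-2\nabla c)\cdot\nabla\psi_\pm .
\end{align*}
Collecting terms, we find
\[
\cF_\beta(t)+\int_0^t\cD\,ds+m^*(\{s\le t\})\le\cF_\beta(0)+\int_0^tI\,ds+\sum_\pm\int_{\{s\le t\}}\psi_\pm r\beta''(r)\,dm_\pm .
\]
By the choice of $\beta$, the last sum is at most $\frac14m(\{s\le t,\ r\ge M\})$. Now $|\nabla c|^2/c\le2|j_\pm|^2+Kc$. With (\ref{ent}), the sum is therefore at most $\frac14m^*(\{s\le t\})+\int_0^t(\frac12\cD+K\cF)\,ds$.
\end{proof}

\begin{lemma}\label{rem}
For a.e.\ $t\in(0,T)$ we have $|I|\le\frac14\cD+K\cF$.
\end{lemma}
\begin{proof}
Write $X\approx X'$ if for every $\epsilon>0$ there is $K_\epsilon$ with $|X-X'|\le\epsilon\cD+K_\epsilon\cF$. We show that $I\approx0$.

\emph{Step 1: large concentrations and traces.} From $\nabla c=\sqrt c\,j_\pm+c\nabla\psi_\pm$ and (\ref{ent}) we get $\int_{\{c\ge M\}}(c+|\nabla c|)\approx0$. So $c$ and $\nabla c$ may be replaced by $\beta(c)$ and $\nabla\beta(c)$ wherever they occur linearly with a bounded coefficient. Moreover,
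\[
\nabla g_\pm=\beta'(c)\sqrt c\,j_\pm+(c\beta'(c)-\tilde c_\pm)\nabla\psi_\pm,
\]
and hence $\int\chi_\pm|\nabla g_\pm|^2\lesssim\cD+\cF$.

Apply (\ref{gauss}) with $\beta^2$, $\beta$ and $1$ to the fields $\xi$, $-2\tilde c_\pm\xi$ and $\tilde c_\pm^2\xi$, and add. Since $\gamma_\pm$ is bounded, this gives
\begin{equation}\label{trace}
\int\gamma_\pm^2\,d\omega_t=\int\gamma_\pm^2(1-\xi\cdot n)\,d\omega_t\pm\int\chi_\pm\big(g_\pm^2\dv\xi+2g_\pm\nabla g_\pm\cdot\xi\big)\approx0 .
\end{equation}
The function $\beta(r_\pm)-r_\pm\beta'(r_\pm)$ is bounded and vanishes for $r_\pm\le M$. For $r_\pm\ge M$ we have $\gamma_\pm\ge M/2$. So the last term of $I_\pm$ is bounded by
\[
K\int\big(|\gamma_\pm||V-\Lambda|+\gamma_\pm^2\big)\,d\omega_t\approx0 .
\]

By (\ref{ent}), Lemma \ref{geo}(i) and Lemma \ref{corr}, we have $\int(|e|+\chi_\pm|g_\pm|)|u-\tilde u|\approx0$. So $u$ may be replaced by $\tilde u$ in the terms containing $e$ or $g_\pm$. Since $\nabla\beta(c)-\beta(c)\nabla\psi_\pm=\nabla g_\pm-g_\pm\nabla\psi_\pm$, we arrive at
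\[
I_\pm\approx I'_\pm:=-\int\chi_\pm\Big(g_\pm(\partial_t\psi_\pm+\tilde u\cdot\nabla\psi_\pm)+\kappa_\pm(\nabla g_\pm-g_\pm\nabla\psi_\pm)\cdot\nabla\psi_\pm\Big).
\]

\emph{Step 2: the balance of forces.} Combining (\ref{force}) and (\ref{stokes}) gives
\[
a(u,\phi)=\int V\phi\cdot n\,d\omega_t-\int\nabla c\cdot\phi
\]
for solenoidal test fields $\phi$. The right side contains no derivatives of $\phi$, so by (T5) the identity holds for $\phi=U$.

Put $Y=B-U$. Both $Y$ and $\dv Y=\dv B$ are bounded by $K$. Using (\ref{force}) for $B$, then Step 1 and (\ref{gauss}), we obtain
\begin{align*}
-a(u,U)&=\int(VY\cdot n+\dv_nB)\,d\omega_t-\int(c\dv Y+\nabla c\cdot Y)\\
&\approx\int\Big(\big(V-\beta(r_+)+\beta(r_-)\big)Y\cdot n+\dv_nB\Big)\,d\omega_t .
\end{align*}
By (\ref{bc}), the functions $Y\cdot n-\Lambda$ and $(Y+\kappa_\pm\nabla\psi_\pm)\cdot n$ are bounded by $K(|n-\xi|+d+|z|)$. Hence (\ref{coer}) and Lemma \ref{corr} give
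\begin{equation}\label{small}
\int\Big(|Y\cdot n-\Lambda|^2+\sum_\pm|(Y+\kappa_\pm\nabla\psi_\pm)\cdot n|^2\Big)d\omega_t\lesssim\cG .
\end{equation}
In particular $\int(V-\Lambda)(Y\cdot n-\Lambda)\,d\omega_t\approx0$. Therefore
\[
\int(\Lambda-V)\Lambda\,d\omega_t-a(u,U)\approx\int\Big(\dv_nB+\big(-\dv\xi+\vartheta-\gamma_++\gamma_-\big)Y\cdot n\Big)d\omega_t .
\]
By (\ref{gauss}),
\[
\int(\dv\xi)\,U\cdot n\,d\omega_t=\int\chi U\cdot\nabla\dv\xi,\qquad\int\chi\dv\partial_t\xi=\int\partial_t\xi\cdot n\,d\omega_t .
\]
It follows that $I\approx T_1+T_2+T_3+T_++T_-$, where
\begin{align*}
T_1&=\int\big(\dv_nB-(\dv\xi)B\cdot n-\partial_t\xi\cdot n\big)\,d\omega_t,\\
T_2&=\int\vartheta\,Y\cdot n\,d\omega_t+\int e\,(\partial_t\vartheta+\tilde u\cdot\nabla\vartheta),\\
T_3&=-a(v,U)-\int\chi\,v\cdot\nabla\dv\xi,\\
T_\pm&=I_\pm'\mp\int\gamma_\pm Y\cdot n\,d\omega_t .
\end{align*}

\emph{Step 3: the membrane.} The field $Q_i=\sum_l\partial_l(B_i\xi_l-\xi_iB_l)$ is solenoidal, so $\int Q\cdot n\,d\omega_t=0$. Adding this integral to $T_1$ gives, as in \cite{FHLS},
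\begin{align*}
T_1=\int\Big(&(1-\xi\cdot n)\dv B-(n-\xi)\cdot\nabla B\,(n-\xi)\\
&-(n-\xi)\cdot(D_t\xi+\nabla B^T\xi)-\xi\cdot D_t\xi\Big)d\omega_t .
\end{align*}
Since $\vartheta=0$ on $\tilde\Gamma$, we have $\int\vartheta(B-\tilde u)\cdot n\,d\omega_t=\int e\dv(\vartheta(B-\tilde u))$. Hence
\[
T_2=\int e\,(D_t\vartheta+\vartheta\dv B)-\int\vartheta\,z\cdot n\,d\omega_t .
\]
By (\ref{coer}), (\ref{cal}) and Lemma \ref{corr}, $|T_1|+|T_2|\lesssim\cG$.

\emph{Step 4: the liquid.} Put $\tilde\tau_\pm=\nu_\pm\eps(\tilde u_\pm)-\tilde p_\pm\mathrm{Id}$. Lemma \ref{corr} and $\dv v=0$ give
\[
a(v,U)\approx\sum_\pm\int\chi_\pm\tilde\tau_\pm:\nabla v .
\]
On $\tilde\Gamma$ we have $\tilde H=-\dv\xi$, so the Stokes equations for the smooth solution give
\[
\sum_\pm\int\tilde\chi_\pm\tilde\tau_\pm:\nabla v=\int_{\tilde\Gamma}\tilde H\,v\cdot\xi=-\int\tilde\chi\,v\cdot\nabla\dv\xi .
\]
Subtracting, we obtain
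\[
T_3\approx-\int e\,\Sigma:\nabla v-\int e\,v\cdot\nabla\dv\xi,\qquad\Sigma=\tilde\tau_+-\tilde\tau_-+(\dv\xi)\,\mathrm{Id}.
\]
The stress condition says that $\Sigma\xi=0$ on $\tilde\Gamma$. By Lemma \ref{geo}(iii), applied to the rows of $\Sigma$, and by Lemma \ref{geo}(i), both integrals are at most $K\cG^{1/2}\|v\|_{H^1}$ in modulus. Thus $T_3\approx0$.

\emph{Step 5: the solute.} From (\ref{gauss}),
\[
\int\chi_\pm(\nabla g_\pm\cdot\nabla\psi_\pm+g_\pm\Delta\psi_\pm)=\pm\int\gamma_\pm\nabla\psi_\pm\cdot n\,d\omega_t .
\]
Therefore
\[
T_\pm=\mp\int\gamma_\pm(Y+\kappa_\pm\nabla\psi_\pm)\cdot n\,d\omega_t-\int\chi_\pm g_\pm\,\zeta_\pm,
\]
where $\zeta_\pm$ is the left side of (\ref{psi}). The first integral is $\approx0$ by (\ref{trace}) and (\ref{small}). The function $\zeta_\pm$ is Lipschitz and vanishes in $\tilde\Omega_\pm$, so $\chi_\pm|\zeta_\pm|\lesssim|e|\,d$. As $g_\pm$ is bounded, the second integral is at most $K\cG$ in modulus.
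\end{proof}

Lemmas \ref{evol} and \ref{rem} give
\[
\cF_\beta(t)+\frac14\int_0^t\cD\,ds\le\cF_\beta(0)+K\int_0^t\cF_\beta\,ds
\]
for a.e.\ $t$, and $\cF_\beta$ is bounded by (\ref{energy}). The estimate of Theorem \ref{unique} follows from Gronwall's inequality, because $\|u-\tilde u\|_2^2\lesssim\cD+\cG$.

If the initial states agree, then $\cF(0)=0$. Hence $\chi=\tilde\chi$, $c=\tilde c$ and $u=\tilde u$. Finally, $\cG=0$ gives $\omega_t(Z)=\int\tilde\chi\dv\xi=P(\tilde\Omega_+(t))$, so $\hid=0$. \hfill\rule{2mm}{2mm}

\section{Conclusion}

The variational principle of the model suffices to construct solutions for all times. Neither a local existence theorem for (\ref{sos}) nor any information on its singularities was needed. Stability was obtained from the same ingredients, without linearization. For this model, that answers the stability part of the closing question of \cite{LP}, in the topology of the energy.

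Both theorems also hold for the two-phase problem in a liquid at rest \cite{LP2}. One sets $u=\tilde u=z=0$ throughout and omits (\ref{stokes}) and Step 4. Since the term $cu$ is then absent, (\ref{lin}) holds in every dimension.

Several questions remain open. We have not shown that $\hid$ can be made to vanish, or that the varifolds are rectifiable. For $N\ge3$ and a moving liquid, we obtain the solute equation only in renormalized form. We do not claim uniqueness beyond the time of smooth existence, or convergence as $t\to\infty$. The example in Section \ref{weak} shows that a convergence theorem would have to allow for small vesicles.

\section{Appendix}

\subsection{Estimates near a smooth membrane}

We use the notation of Section \ref{relative} at a fixed time at which (\ref{gauss}) holds. All constants are uniform in $t\in[0,T]$.

\begin{lemma}\label{geo}
\begin{itemize}
\item[\rm(i)] If $\varphi\in H^1(C)$ and $|\nabla\varphi|\le\alpha|e|+g$, with a constant $\alpha\ge0$ and $g\in L^2(C)$, then
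\[
\int|e||\varphi|\lesssim\cG^{1/2}\big(\|\varphi\|_2+\|g\|_2\big)+\alpha\cG .
\]
\item[\rm(ii)] If $\varphi\in W^{1,2N}(C)$, then
\[
\int\varphi^2\,d\omega_t\lesssim\|\varphi\|_\infty^2\,\cG+\int\big(\varphi^2+|\varphi||\nabla\varphi|\big).
\]
\item[\rm(iii)] If $W\in C^1(\bar C,\R^N)$ is tangential to $\tilde\Gamma$ and $\varphi\in H^1(C)$, then
\[
\Big|\int e\,W\cdot\nabla\varphi\Big|\lesssim\|W\|_{C^1}\,\cG^{1/2}\|\varphi\|_{H^1}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Outside the tube $\{|\sigma|<\rho\}$ we have $\int e^2\lesssim\cG$ and use the Cauchy--Schwarz inequality. In the tube, put $k(y)=\int_{-\rho}^\rho|e(y+s\xi(y))|\,ds$ for $y\in\tilde\Gamma$. Since $|e|\le1$, we have $k^2\le4\int|e||s|\,ds$ along each normal segment. Hence $\|k\|^2_{L^2(\tilde\Gamma)}\lesssim\cG$. On almost every such segment,
\[
\sup|\varphi|\lesssim\int_{-\rho}^\rho(|\varphi|+g)\,ds+\alpha k(y).
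\]
Multiply by $k(y)$ and integrate over $\tilde\Gamma$.

(ii) By (\ref{gauss}), $\int\varphi^2d\omega_t=\int\varphi^2(1-\xi\cdot n)\,d\omega_t+\int\chi\dv(\varphi^2\xi)$.

(iii) We may assume that $\varphi$ is smooth, that $\|W\|_{C^1}=1$, and that $\|\varphi\|^2_{H^1}=\cG>0$. Let $\varphi_1$ be the truncation of $\varphi$ at the levels $\pm1$. By Chebyshev's inequality,
\[
\Big|\int eW\cdot\nabla(\varphi-\varphi_1)\Big|\lesssim|\{|\varphi|>1\}|^{1/2}\|\nabla\varphi\|_2\le\cG .
\]
Since $W$ is tangential to $\tilde\Gamma$, (\ref{gauss}) gives
\[
\int eW\cdot\nabla\varphi_1=\int\varphi_1W\cdot n\,d\omega_t-\int e\,\varphi_1\dv W .
\]
Here $|W\cdot n|\lesssim|n-\xi|+d$, and $\int\varphi_1^2\,d\omega_t\lesssim\cG$ by (ii). By (\ref{coer}) and (i), both terms are at most $K\cG$ in modulus.
\end{proof}

\subsection{A corrector for the viscosity jump}

\begin{lemma}\label{corr}
There is a solenoidal $z\in W_0^{1,2N}(C,\R^N)$, depending measurably on $t$, such that $\|z\|_{W^{1,2N}}+\|z\|_\infty\lesssim1$ and
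\[
\Big\|\nabla(\tilde u+z)-\sum_\pm\chi_\pm\nabla\tilde u_\pm\Big\|_2^2+\|z\|_2^2+\int|e||z|+\int|z|^2\,d\omega_t\lesssim\cG .
\]
\end{lemma}
\begin{proof}
Put $S=\nabla\tilde u_+-\nabla\tilde u_-$ and $G=eS$, and extend $G$ by zero to $\R^N$. Then $\nabla\tilde u+G=\sum_\pm\chi_\pm\nabla\tilde u_\pm$. On $\tilde\Gamma$ the rows of $S$ are normal, because $\tilde u_+=\tilde u_-$ there, and $\operatorname{tr}S=0$.

Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis. The fields $S_{il}\mathbf e_k-S_{ik}\mathbf e_l$ are tangential to $\tilde\Gamma$. Parts (i) and (iii) of Lemma \ref{geo} therefore give
\[
\|G\|_{H^{-1}(\R^N)}+\|\partial_kG_{il}-\partial_lG_{ik}\|_{H^{-1}(\R^N)}\lesssim\cG^{1/2}.
\]
Define $z_i^0=-(1-\Delta)^{-1}\sum_k\partial_kG_{ik}$ on $\R^N$. Then
\[
(1-\Delta)(G_{il}-\partial_lz_i^0)=G_{il}-\sum_k\partial_k(\partial_kG_{il}-\partial_lG_{ik}).
\]
Consequently $\|\nabla z^0-G\|_2+\|z^0\|_2\lesssim\cG^{1/2}$. By Mikhlin's multiplier theorem, $\|z^0\|_{W^{1,2N}}\lesssim\|G\|_{L^{2N}}\lesssim1$.

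Fix $\zeta\in C_c^\infty(C)$ equal to $1$ on all the tubes $\{|\sigma|\le\rho\}$. By (\ref{coer}) we have $\|(1-\zeta)G\|_2^2+\|\operatorname{tr}G\|_2^2\lesssim\cG$. So $\zeta z^0$ satisfies the same estimates as $z^0$, and $\|\dv(\zeta z^0)\|_2\lesssim\cG^{1/2}$. With the operator $\mathcal T$ of (T5), put
\[
z=\zeta z^0-\mathcal T\dv(\zeta z^0).
\]
This field is solenoidal and bounded in $W_0^{1,2N}$, hence in $L^\infty$. It satisfies $\|\nabla z-G\|_2+\|z\|_2\lesssim\cG^{1/2}$, and it depends linearly and continuously on $G\in L^{2N}$.

In particular $|\nabla z|\le K|e|+g$ with $\|g\|_2\lesssim\cG^{1/2}$. Lemma \ref{geo}(i) gives $\int|e||z|\lesssim\cG$, and hence $\int|z||\nabla z|\lesssim\cG$. Lemma \ref{geo}(ii) now bounds $\int|z|^2d\omega_t$.
\end{proof}

\subsection{A few standard tools}

\begin{itemize}
\item[(T1)] Consider a linear uniformly parabolic equation on a smooth bounded domain, with a homogeneous conormal Robin condition and smooth coefficients. For a positive continuous initial value it has a unique solution in $L^2(H^1)\cap C(L^2)$. This solution is continuous and positive on the closed cylinder, and smooth up to the boundary for positive times \cite{LSU}.
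\item[(T2)] Let $E_1\subset E\subset E_0$ be Banach spaces, with the first embedding compact. A sequence that is bounded in $L^1(0,T;E_1)$, with derivatives bounded in $L^1(0,T;E_0)$, is precompact in $L^1(0,T;E)$ \cite[Corollary 4]{S}.
\item[(T3)] Let $v_j\in GSBV(C)$ converge to $v$ in $L^2$. If $\|\nabla v_j\|_2$ and the $\mathcal H^{N-1}$-measures of the jump sets are bounded, then $v\in GSBV(C)$ and $\nabla v_j\rightharpoonup\nabla v$ in $L^2$ \cite[Theorem 4.36]{AFP}.
\item[(T4)] Let nonnegative Radon measures $\mu_j$ converge weakly-$*$ to $\mu$, and let $\int V_j^2\,d\mu_j$ be bounded. Then a subsequence of $V_j\mu_j$ converges weakly-$*$ to a measure $V\mu$, and $\int_OV^2d\mu\le\liminf\int_OV_j^2d\mu_j$ for open sets $O$ \cite[Theorem 2.34]{AFP}.
\item[(T5)] Bogovski\u\i's operator $\mathcal T$ is a linear right inverse of the divergence. For all $1<q<\infty$ it maps the functions of mean zero in $L^q(C)$ boundedly into $W_0^{1,q}(C,\R^N)$. Solenoidal test fields are dense among the solenoidal fields of $W_0^{1,q}(C,\R^N)$ \cite[Sections III.3, III.4]{G}.
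\end{itemize}

\end{document}
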